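\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Cor}{\mathcal N_\vartheta(f,X)}

\begin{document}

\title[A short proof of Bohr chaoticity for semi-horseshoes]{A short proof of Bohr chaoticity and entropy abundance for semi-horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

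\begin{abstract}
Hou, Lin and Tian proved that a dynamical system with a semi-horseshoe is Bohr chaotic. By separate constructions they also proved that, under positive entropy and either shadowing or modified almost specification, the points correlated with a non-trivial weight carry full topological entropy. We give a short proof of all three theorems. They follow from one sharp estimate: a semi-horseshoe of order $N$ on $m$ symbols forces the correlated set to have entropy at least $\frac1N\log m$. The estimate needs only a minimal extension of a full shift and a product measure. No semi-horseshoe with disjoint steps is constructed, and no recurrence theorem is used.
\end{abstract}

\keywords{Bohr chaoticity, semi-horseshoe, Bowen entropy, shadowing, almost specification}
\subjclass[2020]{37B40; 37B10; 37B65}
\maketitle

\section{Introduction}

A \emph{dynamical system} $(X,f)$ is a continuous self-map $f$ of a compact metric space $(X,d)$. We put $\N=\{0,1,2,\dots\}$ and $\N^+=\N\setminus\{0\}$. The symbol $C(X)$ stands for the continuous real functions on $X$, and $\htop(f,Z)$ for the Bowen entropy of a set $Z\subset X$.

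Call a bounded real sequence $\vartheta=(\vartheta_n)_{n\ge0}$ a \emph{non-trivial weight} if the averages $\frac1K\sum_{n<K}|\vartheta_n|$ do not tend to $0$. The points \emph{correlated} with $\vartheta$ form the set
\[
\Cor:=\Bigl\{x\in X:\ \limsup_{K\to\infty}\frac1K\Bigl|\sum_{n=0}^{K-1}\vartheta_n\varphi(f^nx)\Bigr|>0\text{ for some }\varphi\in C(X)\Bigr\}.
\]
The system is \emph{Bohr chaotic} if this set is nonempty for every non-trivial weight. Fan, Fan, Ryzhikov and Shen \cite{FFRS} introduced this property as an opposite to the orthogonality in Sarnak's conjecture. They proved it for systems with a horseshoe and for affine toral maps of positive entropy. Tal \cite{Tal} proved it under the specification property. Kawaguchi \cite{Kaw} gave criteria in terms of shadowing, and a direct proof for homeomorphisms with a horseshoe. That proof uses homoclinic orbits, which a system with only a semi-horseshoe need not have \cite[Section 4]{FFRS}.

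\subsection{Semi-horseshoes and correlated points}
Let $N\in\N^+$ and $m\ge2$. A \emph{semi-horseshoe of order $N$ on $m$ symbols} is a compact set $\Lambda\subset X$ with $f^N(\Lambda)\subset\Lambda$, together with a continuous surjection
\[
\pi:\Lambda\to\{0,\dots,m-1\}^{\N}\quad\text{such that}\quad\pi\circ f^N=\sigma\circ\pi,
\]
where $\sigma$ is the shift. Two-sided semi-horseshoes are covered too, since one may forget the negative coordinates. Whether semi-horseshoes imply Bohr chaoticity was asked in \cite[Question 1]{FFRS}, and Hou, Lin and Tian \cite[Theorem A]{HLT} showed that they do. We prove their theorem in a quantitative form.

\begin{maintheorem}\label{thmA}
Suppose that $(X,f)$ has a semi-horseshoe of order $N$ on $m$ symbols. Then every non-trivial weight $\vartheta$ satisfies
\[
\htop(f,\Cor)\ge\frac1N\log m.
\]
Hence $(X,f)$ is Bohr chaotic.
\end{maintheorem}

The bound is sharp, since the tower of constant height $N$ over the full shift on $m$ symbols has entropy $\frac1N\log m$. In \cite[Section 8]{HLT} this entropy is shown to be positive for semi-horseshoes, and at least $\frac1N\log2$ when $\pi$ is injective.

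\subsection{Correlated sets of full entropy}
Because Theorem \ref{thmA} loses no entropy, it quickly gives the other two main results of \cite{HLT}.

\begin{maintheorem}[{\cite[Theorem B]{HLT}}]\label{thmB}
Let $(X,f)$ be a dynamical system, $L\in\N^+$, and $Y\subset X$ a compact set with
\begin{equation}\label{eq:setting}
f^L(Y)\subset Y,\qquad X=\bigcup_{i=0}^{L-1}f^i(Y),\qquad\htop(f^L,Y)>0.
\end{equation}
If $(Y,f^L)$ has the shadowing property, then every non-trivial weight $\vartheta$ satisfies
\begin{equation}\label{eq:full}
\htop(f,\Cor)=\htop(f,X)=\frac1L\htop(f^L,Y)>0.
\end{equation}
\end{maintheorem}

\begin{maintheorem}[{\cite[Theorem C]{HLT}}]\label{thmC}
Theorem \ref{thmB} remains true when the shadowing property is replaced by the modified almost specification property.
\end{maintheorem}

Infinite entropy is allowed in both statements.

Let us compare the methods. The horseshoe theorem of \cite{FFRS} and the three theorems of \cite{HLT} are proved by building a semi-horseshoe $E$ of some order $k$ with \emph{disjoint steps}, meaning that $E\cap f^q(E)=\emptyset$ for $0<q<k$. For Bohr chaoticity, \cite{HLT} does this with a pruning algorithm, a proof that it terminates, and two constructions of horseshoes with disjoint steps in the full shift. For full entropy, it makes two further marker constructions. These rest on Furstenberg's multiple recurrence theorem and on a return-time formula of Rousseau, Varandas and Zhao.

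We do not remove the overlaps. We take a \emph{minimal} invariant set $B$ over a suitable full shift, and observe that a single word $w$ is absent from the codes of all points in the overlaps $B\cap f^q(B)$. A test function supported over the cylinder $[w]$ does not see the overlaps at all. We then choose the code at random, with each letter biased by a sign of the weight. This gives the correlation and the entropy bound together. Theorems \ref{thmB} and \ref{thmC} then need only ordinary semi-horseshoes of nearly full entropy, which we find by counting.

Several ingredients come from earlier work. The family in which we minimize is essentially that of the admissible sets of \cite[Section 3]{HLT}. The use of an iterate $f^{NM}$ with $N\mid M$ and the shift invariance of the projected overlaps are also taken from there. Isolating one residue class by extending a test function is the device of \cite[Theorem 3.3]{FFRS}. Our biased measure is a symbolic version of the Riesz products used on tori in \cite[Section 4]{FFRS}. Semi-horseshoes of nearly full entropy are known under shadowing \cite{DOT} and under modified almost specification \cite{HLT}; we include elementary proofs. What we add is the minimal choice of $B$, and the observation that one absent word can replace disjoint steps at no cost in entropy.

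\medskip
\textbf{Organization of this paper.}
Definitions and standard facts are in Section \ref{sec:pre}. Section \ref{sec:A} contains the whole proof of Theorem \ref{thmA}. We deduce Theorem \ref{thmB} in Section \ref{sec:B} and Theorem \ref{thmC} in Section \ref{sec:C}. Section \ref{sec:app} applies Theorem \ref{thmA} to interval maps.

\section{Preliminaries}\label{sec:pre}

\subsection{Symbolic dynamics}
Let $\cB$ be a finite alphabet. For a word $w\in\cB^\ell$, the \emph{cylinder} $[w]$ of length $\ell$ consists of the sequences in $\cB^\N$ that begin with $w$. Cylinders are clopen and form a base of the topology. A \emph{factor map} is a continuous surjection that intertwines two dynamical systems.

\subsection{Topological entropy}
For a dynamical system $(X,f)$ put $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$ and $B_n(x,\varepsilon)=\{y:d_n(x,y)<\varepsilon\}$. For $Z\subset X$ and $t\ge0$ let
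\[
C(Z;t,\varepsilon):=\lim_{n\to\infty}\ \inf\sum_ie^{-tu_i},
\]
where the infimum runs over the finite or countable covers of $Z$ by balls $B_{u_i}(x_i,\varepsilon)$ with all $u_i\ge n$. The \emph{Bowen entropy} \cite{Bowen} of $Z$ is
\[
\htop(f,Z):=\lim_{\varepsilon\to0}\inf\{t\ge0:C(Z;t,\varepsilon)=0\}.
\]
It is monotone in $Z$. Nothing further from this section is needed for Theorem \ref{thmA}.

A set is \emph{$(n,\varepsilon)$-separated} if its distinct points satisfy $d_n>\varepsilon$. Let $s_n(Z,\varepsilon)<\infty$ be the largest size of such a subset of $Z$. For compact $Z$ with $f(Z)\subset Z$, the Bowen entropy equals the classical one \cite{Bowen}:
\[
\htop(f,Z)=\sup_{\varepsilon>0}\limsup_{n\to\infty}\frac1n\log s_n(Z,\varepsilon).
\]
Classical entropy does not increase under factor maps. On a finite union of compact invariant sets it is the maximum of their entropies. It also satisfies
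\begin{equation}\label{eq:standard}
\htop(f^L,X)=L\,\htop(f,X),\qquad\htop\Bigl(f,\bigcap_{i\ge0}f^i(X)\Bigr)=\htop(f,X).
\end{equation}
For these facts see \cite{Bowen} and \cite[Chapter 7 and Corollary 8.6.1]{Walters}.

\subsection{Orbit-tracing properties}
Let $(Y,g)$ be a dynamical system.

\begin{definition}
The system has the \emph{shadowing property} if to each $\varepsilon>0$ there corresponds $\delta>0$ as follows. Whenever $(y_i)_{i\ge0}$ satisfies $d(gy_i,y_{i+1})<\delta$ for all $i$, some $z\in Y$ satisfies $d(g^iz,y_i)<\varepsilon$ for all $i$.
\end{definition}

\begin{definition}[\cite{HLT}]\label{def:spec}
The system has the \emph{modified almost specification property} if to each $\varepsilon>0$ there correspond $n_0\in\N^+$ and non-negative integers $t_n=o(n)$ as follows. Whenever $n\ge n_0$, $k\in\N$ and $y_0,\dots,y_k\in\bigcap_{i\ge0}g^i(Y)$, some $z\in Y$ satisfies
\[
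\bigl|\{0\le i<n:d(g^{jn+i}z,g^iy_j)\ge\varepsilon\}\bigr|\le t_n\qquad(0\le j\le k).
\]
\end{definition}

In \cite{HLT} the sequence $(t_n)$ is also required to be nondecreasing. We shall not need this.

\subsection{Independent sets}
Sets $A_0,\dots,A_{m-1}\subset Y$ are \emph{independent for $g^n$} if $\bigcap_{j=0}^kg^{-jn}(A_{c_j})\ne\emptyset$ for every finite word $c_0\cdots c_k$ over $\{0,\dots,m-1\}$.

\begin{lemma}\label{lem:indep}
If $m\ge2$ pairwise disjoint closed sets are independent for $g^n$, then $(Y,g)$ has a semi-horseshoe of order $n$ on $m$ symbols.
\end{lemma}

\begin{proof}
The set $\Lambda=\bigcap_{j\ge0}g^{-jn}(A_0\cup\dots\cup A_{m-1})$ is compact and $g^n$-invariant. Define $\pi$ on $\Lambda$ by $g^{jn}y\in A_{\pi(y)_j}$, so that $\pi\circ g^n=\sigma\circ\pi$. This map is continuous because the sets are disjoint and closed. Its image is compact and meets every cylinder, so it is onto.
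\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

Let $(\Lambda,\pi)$ be a semi-horseshoe of order $N$ on $m$ symbols. Fix a multiple $M\ge2$ of $N$, and put
\[
\tau:=NM,\qquad\cB:=\{0,\dots,m-1\}^{M-1},\qquad b:=|\cB|=m^{M-1}\ge2.
\]

\subsection{A word absent from the overlaps}

\begin{lemma}\label{lem:word}
There are a compact set $B\subset\Lambda$ with $f^\tau(B)\subset B$, a factor map $\rho:(B,f^\tau)\to(\cB^\N,\sigma)$ and a word $w$ over $\cB$ such that
\[
\rho\bigl(B\cap f^q(B)\bigr)\cap[w]=\emptyset\qquad(0<q<\tau).
\]
\end{lemma}

\begin{proof}
Let $\Xi$ be the set of $s\in\{0,\dots,m-1\}^\N$ with $s_i=0$ whenever $M\mid i$. Deleting these zeros identifies $(\Xi,\sigma^M)$ with $(\cB^\N,\sigma)$. Consider the compact sets $B\subset\Lambda$ with
\[
f^\tau(B)\subset B\quad\text{and}\quad\pi(B)=\Xi.
\]
One of them is $\pi^{-1}(\Xi)$. The intersection of a chain of them is again one, since by compactness it meets $\pi^{-1}(s)$ for each $s\in\Xi$. By Zorn's lemma there is a minimal one, $B$. Let $\rho$ be $\pi|_B$ followed by the identification above.

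For $j\in\N^+$ we have
\begin{equation}\label{eq:clock}
B\subset f^{Nj}(B)\ \Longrightarrow\ \Xi\subset\sigma^j(\Xi)\ \Longrightarrow\ M\mid j.
\end{equation}
The first implication comes from applying $\pi$. For the second, the sequences in $\sigma^j(\Xi)$ vanish at all coordinates $i\equiv-j\pmod M$, and these coordinates are free in $\Xi$ unless $M\mid j$.

Suppose that $B\subset f^q(B)$ for some $q\in\N^+$. Iterating gives $B\subset f^{Nq}(B)$, so $M\mid q$ by \eqref{eq:clock}. As $N\mid M$, we can write $q=Nj$. Now \eqref{eq:clock} applies to the original inclusion and gives $M\mid j$. Thus $\tau\mid q$.

So for $0<q<\tau$ the compact $f^\tau$-invariant set $B\cap f^q(B)$ is a proper subset of $B$. By minimality, its image under $\rho$ is a proper closed subset of $\cB^\N$, and therefore misses a cylinder $[w_q]$. This image is $\sigma$-invariant, so $w_q$ occurs nowhere in any of its sequences. Take $w=w_1w_2\cdots w_{\tau-1}$.
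\end{proof}

\subsection{Correlation inside a cylinder}

\begin{lemma}\label{lem:bias}
Let $w\in\cB^\ell$, and let $(a_k)_{k\ge1}$ be a bounded real sequence with $\limsup_K\frac1K\sum_{k=1}^K|a_k|>0$. There are a function $\psi\in C(\cB^\N)$ vanishing outside $[w]$ and a Borel probability measure $\PP$ on $\cB^\N$ such that
\begin{enumerate}[(1)]
\item every cylinder of length $n$ has measure at most $\bigl(\frac3{2b}\bigr)^n$;
\item the set $G:=\bigl\{s:\limsup_K\frac1K\sum_{k=1}^Ka_k\psi(\sigma^ks)>0\bigr\}$ has positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi:\cB\to\{-1,0,1\}$ equal $1$ at one letter, $-1$ at another, and $0$ at the rest. Put $\psi(s)=\mathbf 1_{[w]}(s)\chi(s_\ell)$. Let $\PP$ be the product measure under which $s_0,\dots,s_\ell$ are uniform and
\[
\PP(s_{k+\ell}=c)=\frac1b\Bigl(1+\frac12\chi(c)\operatorname{sgn}a_k\Bigr)\qquad(k\ge1,\ c\in\cB).
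\]
All letter probabilities lie in $[\frac1{2b},\frac3{2b}]$, which gives (1). We have $\EE\chi(s_{k+\ell})=\frac1b\operatorname{sgn}a_k$, so by independence
\[
\EE\bigl[a_k\psi(\sigma^ks)\bigr]=\PP(s_k\cdots s_{k+\ell-1}=w)\,\frac{|a_k|}b\ge\frac{|a_k|}{b(2b)^\ell}.
\]
The averages in (2) are uniformly bounded, so Fatou's lemma yields
\[
\EE\Bigl[\limsup_{K\to\infty}\frac1K\sum_{k=1}^Ka_k\psi(\sigma^ks)\Bigr]\ge\frac1{b(2b)^\ell}\limsup_{K\to\infty}\frac1K\sum_{k=1}^K|a_k|>0.
\]
This gives (2).
\end{proof}

\subsection{The proof of Theorem \ref{thmA}}
Take $B,\rho,w$ from Lemma \ref{lem:word}. Since $\vartheta$ is non-trivial, it is non-trivial along some residue class modulo $\tau$. That is, for some $1\le r\le\tau$ the sequence $a_k:=\vartheta_{k\tau-r}$, $k\ge1$, satisfies the hypothesis of Lemma \ref{lem:bias}. Take $\psi,\PP,G$ from that lemma.

Let $D=\bigcup_{0<q<\tau}f^q(B)$. The sets $B$ and $D$ are compact, and $\psi\circ\rho$ vanishes on $B\cap D$ by the choice of $w$. By Tietze's theorem there is $\varphi\in C(X)$ equal to $\psi\circ\rho$ on $B$ and to $0$ on $D$. If $x\in B$, then $f^jx\in D$ whenever $\tau\nmid j$. Therefore
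\[
\sum_{n=0}^{K\tau-1}\vartheta_n\,(\varphi\circ f^r)(f^nx)=\sum_{k=1}^Ka_k\,\psi\bigl(\sigma^k\rho(x)\bigr)\qquad(x\in B,\ K\in\N^+).
\]
It follows that
\begin{equation}\label{eq:incl}
\emptyset\ne\rho^{-1}(G)\subset\Cor,
\end{equation}
and $(X,f)$ is Bohr chaotic.

The entropy bound is the usual mass distribution argument. Put $t=\frac1\tau\log\frac{2b}3>0$. Let $\varepsilon>0$ be so small that $\rho(x)_0=\rho(y)_0$ whenever $x,y\in B$ and $d(x,y)<2\varepsilon$. For any ball $B_u(x,\varepsilon)$, the set $\rho(B\cap B_u(x,\varepsilon))$ then lies in one cylinder of length $\lceil u/\tau\rceil$. This cylinder has measure at most $e^{-tu}$. If balls $B_{u_i}(x_i,\varepsilon)$ cover $\Cor$, then the corresponding cylinders cover $G$, by \eqref{eq:incl} and the surjectivity of $\rho$. Hence
\[
\sum_ie^{-tu_i}\ge\PP(G)>0.
\]
So $C(\Cor;t,\varepsilon)>0$ for all small $\varepsilon$, and
\[
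\htop(f,\Cor)\ge t=\frac{(M-1)\log m-\log\frac32}{NM}.
\]
Let $M\to\infty$ through the multiples of $N$. \qed

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

It remains to supply semi-horseshoes of nearly full entropy. Under shadowing they were obtained in \cite{DOT} by means of ergodic measures. The proof below uses the last-exit decomposition of a path, familiar from Markov chains.

\begin{lemma}\label{lem:shadow}
Let $(Y,g)$ have the shadowing property, and let $0<\eta<\htop(g,Y)$. Then $(Y,g)$ has a semi-horseshoe of some order $u$ on more than $e^{\eta u}$ symbols.
\end{lemma}

\begin{proof}
Here $d_n$ and $s_n$ refer to $g$. Choose $\varepsilon>0$ with $\limsup_n\frac1n\log s_n(Y,2\varepsilon)>\eta$. Let $\delta\in(0,\varepsilon)$ correspond to $\varepsilon/3$ in the shadowing property. Partition $Y$ into finitely many cells of diameter less than $\delta$, say $p$ cells. For each cell $P$ and each $u\in\N^+$, let $\Gamma_{P,u}$ be a maximal $(u,\varepsilon)$-separated subset of $P\cap g^{-u}(P)$.

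\smallskip
\textbf{Claim.} There are $P$ and $u$ with $|\Gamma_{P,u}|>e^{\eta u}$.

Suppose not. Cut each orbit segment $y,gy,\dots,g^{n-1}y$ into consecutive pieces. Each piece starts at the first unused time and ends at the segment's last visit to the cell in which the piece starts. Different pieces start in different cells, so there are at most $p$ pieces. A piece has the form $z,gz,\dots,g^uz$ with $0\le u<n$ and $z\in P\cap g^{-u}(P)$. For each piece record $(P,u)$. If $u\ge1$, record also a point $\gamma\in\Gamma_{P,u}$ with $d_u(z,\gamma)\le\varepsilon$, which exists by maximality.

Two points with the same record satisfy $d_n\le2\varepsilon$. Indeed, their orbits lie in a common cell at the last time of each piece, and are within $\varepsilon$ of a common orbit at its other times. There are at most $(pn+1)^p$ lists of pairs $(P,u)$. The numbers $u$ in a list sum to at most $n$, so each list allows at most $e^{\eta n}$ choices of the points $\gamma$. Thus
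\[
s_n(Y,2\varepsilon)\le(pn+1)^pe^{\eta n}\qquad(n\in\N^+).
\]
This contradicts the choice of $\varepsilon$ and proves the claim.

\smallskip
Take $P$ and $u$ from the claim. The closed sets
\[
A_\gamma:=\{y\in Y:d_u(y,\gamma)\le\varepsilon/3\},\qquad\gamma\in\Gamma_{P,u},
\]
are pairwise disjoint. For $\gamma,\gamma'\in\Gamma_{P,u}$ we have $d(g^u\gamma,\gamma')<\delta$, since both points lie in $P$. Hence every infinite concatenation of segments $\gamma,g\gamma,\dots,g^{u-1}\gamma$ is traced within $\varepsilon/3$ by an orbit. So the sets $A_\gamma$ are independent for $g^u$, and Lemma \ref{lem:indep} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Each $(f^i(Y),f^L)$ is a factor of $(Y,f^L)$, and the sets $f^i(Y)$, $0\le i<L$, cover $X$. Hence
\[
L\,\htop(f,X)=\htop(f^L,X)=\htop(f^L,Y).
\]
Let $0<\eta<\htop(f^L,Y)$. Lemma \ref{lem:shadow} for $g=f^L|_Y$ gives a semi-horseshoe of $(X,f)$ of order $Lu$ on more than $e^{\eta u}$ symbols. By Theorem \ref{thmA},
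\[
\frac\eta L\le\htop(f,\Cor)\le\htop(f,X).
\]
Letting $\eta$ increase to $\htop(f^L,Y)$ proves \eqref{eq:full}.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec:C}

As in the work of Pfister and Sullivan \cite{PS}, we use orbit segments that are separated at many times. We need separation at only $o(n)$ times, and for this the Gilbert--Varshamov counting argument from coding theory is enough.

\begin{lemma}\label{lem:spec}
Let $(Y,g)$ have the modified almost specification property, and let $0<\eta<\htop(g,Y)$. Then $(Y,g)$ has a semi-horseshoe of some order $n$ on more than $e^{\eta n}$ symbols.
\end{lemma}

\begin{proof}
Put $Z=\bigcap_{i\ge0}g^i(Y)$. By \eqref{eq:standard} there is $\varepsilon>0$ with $\limsup_n\frac1n\log s_n(Z,2\varepsilon)>\eta$. Let $n_0$ and $t_n=o(n)$ correspond to $\varepsilon/3$ in Definition \ref{def:spec}. Partition $Y$ into $p<\infty$ cells of diameter less than $\varepsilon$, and write
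\[
I_n(x,y,\alpha):=\{0\le i<n:d(g^ix,g^iy)>\alpha\}.
\]
Let $\Gamma_n\subset Z$ be a maximal set whose distinct points satisfy $|I_n(\gamma,\gamma',\varepsilon)|>2t_n$. It is $(n,\varepsilon)$-separated, hence finite.

By maximality, each $y\in Z$ admits $\gamma\in\Gamma_n$ with $|I_n(y,\gamma,\varepsilon)|\le2t_n$. Record $\gamma$, the set $I_n(y,\gamma,\varepsilon)$, and the cell of $g^iy$ for each $i$ in this set. Two points with the same record satisfy $d_n\le2\varepsilon$. So for every $\lambda\in(0,1)$,
\[
s_n(Z,2\varepsilon)\le|\Gamma_n|\sum_{j\le2t_n}\binom njp^j\le|\Gamma_n|\,\lambda^{-2t_n}(1+p\lambda)^n.
\]
Taking growth rates and then letting $\lambda\to0$ gives $\limsup_n\frac1n\log|\Gamma_n|>\eta$. Fix $n\ge n_0$ with $|\Gamma_n|>e^{\eta n}$, and consider the closed sets
\[
A_\gamma:=\{y\in Y:|I_n(y,\gamma,\varepsilon/3)|\le t_n\},\qquad\gamma\in\Gamma_n.
\]
A common point of $A_\gamma$ and $A_{\gamma'}$ forces $|I_n(\gamma,\gamma',\varepsilon)|\le2t_n$ by the triangle inequality, and hence $\gamma=\gamma'$. So these sets are pairwise disjoint. They are independent for $g^n$ by Definition \ref{def:spec}, and Lemma \ref{lem:indep} applies.
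\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Repeat the proof of Theorem \ref{thmB} with Lemma \ref{lem:spec} in place of Lemma \ref{lem:shadow}.
\end{proof}

\section{An application}\label{sec:app}

Theorem \ref{thmA} gives full entropy whenever the entropy of the system is approximated by semi-horseshoes, with or without a tracing property. For example, the following statement is proved in \cite[Section 8]{HLT} under the extra assumption that $f$ is transitive.

\begin{corollary}
Let $f$ be a continuous self-map of a compact interval $X$ with $\htop(f,X)>0$. Then $\htop(f,\Cor)=\htop(f,X)$ for every non-trivial weight $\vartheta$.
\end{corollary}

\begin{proof}
Let $0<\eta<\htop(f,X)$. Misiurewicz's theorem \cite{Mis} (see also \cite[Chapter 4]{Ruette}) provides $N\in\N^+$ and more than $e^{\eta N}$ pairwise disjoint closed intervals such that the image of each under $f^N$ contains all of them. These intervals are independent for $f^N$. Lemma \ref{lem:indep} and Theorem \ref{thmA} give $\htop(f,\Cor)\ge\eta$.
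\end{proof}

\end{document}
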